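\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\TT}{\mathbf T}
\newcommand{\MM}{\mathbf M}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Zeta}{\mathsf Z}
\newcommand{\ff}{{\bm f}}
\newcommand{\bg}{{\bm g}}
\newcommand{\bh}{{\bm h}}
\newcommand{\qq}{{\bm q}}
\newcommand{\one}{\bm 1}
\newcommand{\bil}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\init}{in}
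\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\MV}{MV}

\title{Non-degenerate $p$-adic integrals by invariance of Haar measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small We give a short proof of Rossmann's convex-geometric formula for
$p$-adic integrals attached to non-degenerate sets of Laurent polynomials.
Hensel's lemma, the inverse function theorem and the change of variables
formula are all replaced by one symmetry: multiplication by principal units
preserves Haar measure and shifts the digits of the polynomials at will. We
also deduce the corresponding formula for topological zeta functions.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Counting problems and $p$-adic integrals.}
Grunewald, Segal and Smith \cite{GSS88} showed that subgroups of nilpotent
groups and subrings of rings can be counted, one prime at a time, by $p$-adic
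integrals. Like Igusa's local zeta function \cite{Igu00}, these integrals
depend only on how the valuations of finitely many polynomials are
distributed. They can be evaluated by resolving singularities \cite{dSG00},
but a resolution is rarely available in examples.

\paragraph{Non-degeneracy.}
For a polynomial that is non-degenerate with respect to its Newton polyhedron,
Denef and Hoornaert \cite{DH01} expressed Igusa's zeta function through cones
and point counts over the residue field. Extensions were found by Veys and
Z\'u\~niga-Galindo \cite{VZG08} and by Bories \cite{Bor12}. Rossmann
\cite[Thm~4.10]{Ros15} obtained a formula that allows several sets of
polynomials in the integrand and polynomial conditions on the domain. In this
generality it applies to subalgebra and submodule zeta functions, and it
underlies the algorithm of \cite{Ros2}.

\paragraph{Results I: the $p$-adic formula.}
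We prove Rossmann's formula in full (Theorem~\ref{thm:main}). His proof
constructs, on each of a family of balls, analytic coordinates that include
the relevant polynomials. We construct no coordinates. Multiplying the
variables by units $1+\pi^rv_i$ preserves each ball and its measure. It also
leaves the digits of the normalised polynomials below the $r$th unchanged,
and adds a linear function of $v$ to their $r$th digits. Non-degeneracy says
that this linear function is surjective, so the digits are uniformly
distributed. The formula follows by summation.

The only equations solved along the way are linear equations over the residue
field. Apart from basic facts on polytopes and Haar measure, we use the
Nullstellensatz and the rationality of generating functions of cones. The
latter is already needed to state the theorem. In \S\ref{ss:lit} we compare
this argument with earlier ones and say which ingredients come from them.

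\paragraph{Results II: the topological formula.}
In \S\ref{s:top} we deduce Rossmann's second main result
\cite[Thm~6.7]{Ros15}. This deduction is included for completeness. It follows
the route of \cite{DL92,Ros15} and, like them, uses the known formula for the
Euler characteristic of a non-degenerate variety. Our claim of simplification
concerns Theorem~\ref{thm:main}.

\subsection*{\normalfont\itshape Notation}

We write $\NN=\{1,2,\dotsc\}$, $\NN_0=\NN\cup\{0\}$, $\one=(1,\dotsc,1)$ and
$\TT^n(R)=(R^\times)^n$. Products, congruences and valuations of tuples are
taken componentwise, and $x^\alpha=\prod_ix_i^{\alpha_i}$. Throughout, $k$ is a
number field with ring of integers $\fo$, and $K\supset k$ is a non-Archimedean
local field. The latter has valuation ring $\fO$, maximal ideal $\fP=\pi\fO$,
residue field $\FF_q$ and valuation $\nu$ with $\nu(\pi)=1$. For a finite
non-empty $M\subset K$, put $\|M\|=\max_{a\in M}q^{-\nu(a)}$. The Haar measure
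$\mu$ on $K^n$ gives $\fO^n$ measure $1$.

\section{Rational functions attached to cones and polytopes}

\subsection{Background}\label{ss:background}

\paragraph{Faces.}
For a non-empty polytope $\cP\subset\RR^d$ and $w\in\RR^d$, let
$\cP[w]=\min_{\alpha\in\cP}\bil\alpha w$. The \emph{normal cone}
$\mathrm N_\sigma(\cP)$ of a non-empty face $\sigma$ consists of those $w$ for
which the minimum is attained exactly on $\sigma$. It has dimension
$d-\dim\sigma$, and the normal cones partition $\RR^d$. A face $\sigma$ of a
Minkowski sum $\sum_j\cP_j$ is uniquely a sum of faces $\sigma_j\subset\cP_j$,
and its normal cone is $\bigcap_j\mathrm N_{\sigma_j}(\cP_j)$; see
\cite[Ch.~7]{Zie95}.

\paragraph{Generating functions.}
A \emph{half-open rational cone} is an intersection of finitely many open or
closed half-spaces defined by rational linear forms. If
$\cC\subset\RR_{\ge0}^d$ is such a cone, then the power series
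$G_\cC(\lambda)=\sum_{w\in\cC\cap\ZZ^d}\lambda^w$ is a finite $\ZZ$-linear
combination of fractions
\begin{equation}\label{eq:fractions}
\frac{\lambda^\beta}{(1-\lambda^{\varrho_1})\dotsm(1-\lambda^{\varrho_l})}
\qquad(\beta\in\NN_0^d,\quad 0\ne\varrho_i\in\NN_0^d,\quad l\le\dim\cC).
\end{equation}
See \cite[Ch.~13]{Bar08} for closed cones; missing faces are removed by
inclusion--exclusion. The series converges absolutely to this rational
function when all $|\lambda_i|<1$.

\subsection{The functions $\cZ$}

\begin{defn}[{\cite[Def.~3.6]{Ros15}}]\label{d:Z}
Let $\cC\subset\RR_{\ge0}^d$ be a half-open rational cone, and let
$\cP_1,\dotsc,\cP_m\subset\RR_{\ge0}^d$ be non-empty lattice polytopes with sum
$\cP$. For each face $\sigma$ of $\cP$, choose a vertex $a_1+\dotsb+a_m$ of
$\sigma$ with $a_j$ a vertex of $\sigma_j$, and substitute
$\lambda_i=\xi_0\xi_1^{a_{1i}}\dotsm\xi_m^{a_{mi}}$ into
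$G_{\cC\cap\mathrm N_\sigma(\cP)}$. The sum of the results is
$\cZ^{\cC,\cP_1,\dotsc,\cP_m}\in\QQ(\xi_0,\dotsc,\xi_m)$.
\end{defn}

If $|\xi_0|<1$ and $|\xi_1|,\dotsc,|\xi_m|\le1$, then every $|\lambda_i|<1$, so
we may evaluate each summand by its series. Since $\bil{a_j}w=\cP_j[w]$ on
$\mathrm N_\sigma(\cP)$, this gives
\begin{equation}\label{eq:series}
\cZ^{\cC,\cP_1,\dotsc,\cP_m}(\xi_0,\dotsc,\xi_m)
=\sum_{w\in\cC\cap\ZZ^d}\xi_0^{\bil\one w}\prod_{j=1}^m\xi_j^{\cP_j[w]}.
\end{equation}

\section{Non-degenerate sets I: the $\fP$-adic formula}

\subsection{Initial forms and non-degeneracy}

Let $X=(X_1,\dotsc,X_n)$. A non-zero Laurent polynomial
$f=\sum c_\alpha X^\alpha$ has \emph{Newton polytope}
$\New(f)=\conv\{\alpha:c_\alpha\ne0\}$. Its \emph{initial form}
$\init_\omega(f)$ is the sum of those terms for which $\bil\alpha\omega$ is
least. We write
\[
Df=\Bigl(X_1\frac{\partial f}{\partial X_1},\dotsc,
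X_n\frac{\partial f}{\partial X_n}\Bigr)=\sum_\alpha c_\alpha X^\alpha\cdot\alpha .
\]

From now on, fix a half-open rational cone $\cC_0\subset\RR_{\ge0}^n$ and
non-empty finite sets $\ff_0\subset\fo[X^{\pm1}]$ and
$\ff_1,\dotsc,\ff_m\subset\fo[X]$ with
$0\notin\ff:=\ff_0\cup\dotsb\cup\ff_m$. Let $\cN=\sum_{f\in\ff}\New(f)$. For a
face $\tau$ of $\cN$, the initial form $f^\tau:=\init_\omega(f)$ of $f\in\ff$
is the same for all $\omega\in\mathrm N_\tau(\cN)$. Choose a vertex
$\Lambda(f,\tau)$ of $\New(f^\tau)$. We call $\tau$ \emph{visible} if
$\cC_0^\tau:=\cC_0\cap\mathrm N_\tau(\cN)$ is non-empty.

\begin{defn}
The set $\ff$ is \emph{non-degenerate relative to $\cC_0$} if, for every visible
$\tau$ and every $\bg\subset\ff$, the vectors $Dg^\tau(u)$ $(g\in\bg)$ are
linearly independent at each common zero $u\in\TT^n(\bar k)$ of the $g^\tau$
$(g\in\bg)$. It is \emph{globally non-degenerate} if this holds for all faces
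$\tau$.
\end{defn}

This is \cite[Def.~4.2]{Ros15}, because the non-zero factors $u_i$ do not
affect the rank of the Jacobian matrix.

\subsection{Evaluating the integral}

For $\operatorname{Re}(s_j)\ge0$, the integral to be computed is
\[
\Zeta_K(s_1,\dotsc,s_m)=
\int_{\{x\in\TT^n(K)\,:\,\nu(x)\in\cC_0,\ \|\ff_0(x)\|\le1\}}
\|\ff_1(x)\|^{s_1}\dotsm\|\ff_m(x)\|^{s_m}\,\mathrm d\mu(x).
\]

\begin{defn}
Let $\tau$ be visible and $\bg\subset\ff$. Let $(\bm e_g)_{g\in\bg}$ be the
standard basis of $\RR^\bg$, and put $\bm e_f=0$ for $f\in\ff\setminus\bg$.
Define
\begin{align*}
\cP_j^\tau(\bg)&=\conv\{(\Lambda(f,\tau),\bm e_f):f\in\ff_j\}
\subset\RR^n\times\RR^\bg\qquad(0\le j\le m),\\
\cC_0^\tau(\bg)&=\{w\in\cC_0^\tau\times\RR_{>0}^\bg:\cP_0^\tau(\bg)[w]\ge0\},\\
\bar V_\bg^\tau(\FF_q)&=\{u\in\TT^n(\FF_q):
\{f\in\ff:f^\tau(u)=0\}=\bg\},
\end{align*}
and abbreviate
$\cZ_\bg^\tau=\cZ^{\cC_0^\tau(\bg),\cP_1^\tau(\bg),\dotsc,\cP_m^\tau(\bg)}$.
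\end{defn}

\begin{thm}[{Rossmann \cite[Thm~4.10]{Ros15}}]\label{thm:main}
Let $\ff$ be non-degenerate relative to $\cC_0$. There is a finite set $S$ of
primes of $k$ such that, whenever $\fP\cap\fo\notin S$ and all
$\operatorname{Re}(s_j)\ge0$,
\[
\Zeta_K(s_1,\dotsc,s_m)=\sum_{\tau\text{ visible}}\ \sum_{\bg\subset\ff}
\#\bar V_\bg^\tau(\FF_q)\cdot\frac{(q-1)^{|\bg|}}{q^n}\cdot
\cZ_\bg^\tau(q^{-1},q^{-s_1},\dotsc,q^{-s_m}).
\]
\end{thm}

\begin{proof}
(i) \emph{The set $S$.}
For visible $\tau$ and $\emptyset\ne\bg\subset\ff$, consider the ideal of
$\fo[X^{\pm1}]$ generated by the $g^\tau$ $(g\in\bg)$ and the
$|\bg|\times|\bg|$ minors of the matrix $(Dg^\tau)_{g\in\bg}$. It has no zero in
$\TT^n(\bar k)$, so by the Nullstellensatz it contains a positive integer.
Choose one for each pair $(\tau,\bg)$, and let $S$ consist of the primes
dividing their product. If $\fP\cap\fo\notin S$, then the vectors $Dg^\tau(u)$
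$(g\in\bg)$ are linearly independent over $\FF_q$ for every
$u\in\bar V_\bg^\tau(\FF_q)$.

\medskip\noindent
(ii) \emph{Balls.}
The set $\{x\in\TT^n(K):\nu(x)\in\cC_0\}$ is the disjoint union, over
$\omega\in\cC_0\cap\ZZ^n$ and $u\in\TT^n(\FF_q)$, of the sets
\[
B=\{x:\pi^{-\omega_i}x_i\text{ lies in $\fO$ and has residue $u_i$ for all }i\}.
\]
Each is a product of cosets of the $\fP^{\omega_i+1}$, so
$\mu(B)=q^{-n-\bil\one\omega}$. Fix $B$, and define $\tau$ and $\bg$ by
$\omega\in\cC_0^\tau$ and $u\in\bar V_\bg^\tau(\FF_q)$. For
$f=\sum c_\alpha X^\alpha\in\ff$ and $x\in B$, put
\begin{equation}\label{eq:F}
F_f(x)=\pi^{-\bil{\Lambda(f,\tau)}\omega}f(x)
=\sum_\alpha\pi^{-\bil{\Lambda(f,\tau)}\omega}c_\alpha x^\alpha .
\end{equation}
Every summand lies in $\fO$. Its residue is $c_\alpha u^\alpha$ if
$c_\alpha X^\alpha$ is a term of $f^\tau$, and $0$ otherwise. Hence $F_f(x)$ is
a unit for $f\notin\bg$, while $F=(F_g)_{g\in\bg}$ maps $B$ into $\fP^\bg$.

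\medskip\noindent
(iii) \emph{$F$ is uniformly distributed.}
Let $r\ge1$ and $z\in\fO^\bg$. By (i), there is $v\in\fO^n$ with
$\bil{Dg^\tau(u)}v=z_g$ in $\FF_q$ for all $g\in\bg$. Multiplication by the
tuple of units $t=\one+\pi^rv$ permutes $B$ and preserves $\mu$. It multiplies
the summand of \eqref{eq:F} indexed by $\alpha$ by
$t^\alpha\equiv1+\pi^r\bil\alpha v\pmod{\fP^{r+1}}$. Using the residues found in
(ii), we obtain
\begin{equation}\label{eq:shift}
F(tx)\equiv F(x)+\pi^rz\pmod{\fP^{r+1}}\qquad\text{for all }x\in B.
\end{equation}
As $z$ is arbitrary, each fibre of $F\bmod\fP^r$ splits into $q^{|\bg|}$ fibres
of $F\bmod\fP^{r+1}$ of equal measure. Since $F\bmod\fP$ is constant, it follows
that $F\bmod\fP^r$ is uniformly distributed on $(\fP/\fP^r)^\bg$ for every $r$.

For $1\le a<r$, the elements of valuation $a$ make up a proportion
$(q-1)q^{-a}$ of $\fP/\fP^r$. Thus, for $\psi\in\NN^\bg$ and $w=(\omega,\psi)$,
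\begin{equation}\label{eq:mass}
\mu\{x\in B:\nu(F(x))=\psi\}
=\mu(B)\prod_{g\in\bg}(q-1)q^{-\psi_g}
=\frac{(q-1)^{|\bg|}}{q^n}\,q^{-\bil\one w}.
\end{equation}
These measures add up to $\mu(B)$, so the sets cover $B$ up to a null set.

\medskip\noindent
(iv) \emph{Summation.}
On the set in \eqref{eq:mass}, we have
$\nu(f(x))=\bil{(\Lambda(f,\tau),\bm e_f)}w$ for every $f\in\ff$, and therefore
\[
\|\ff_j(x)\|=q^{-\cP_j^\tau(\bg)[w]}\qquad(0\le j\le m).
\]
By the case $j=0$, this set lies in the domain of integration if
$w\in\cC_0^\tau(\bg)$ and is disjoint from it otherwise. The domain lies in
$\fO^n$ and the integrand is bounded by $1$, so we may add up the contributions
in any order:
\[
\Zeta_K(s_1,\dotsc,s_m)=\sum_{\tau,\,\bg}\ \sum_{u\in\bar V_\bg^\tau(\FF_q)}
\frac{(q-1)^{|\bg|}}{q^n}
\sum_{w\in\cC_0^\tau(\bg)\cap(\ZZ^n\times\ZZ^\bg)}
q^{-\bil\one w}\prod_{j=1}^mq^{-s_j\cP_j^\tau(\bg)[w]}.
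\]
By \eqref{eq:series}, the innermost sum is
$\cZ_\bg^\tau(q^{-1},q^{-s_1},\dotsc,q^{-s_m})$.
\end{proof}

\begin{ex}
Take $\cC_0=\RR_{\ge0}^2$, $\ff_0=\{1\}$ and $\ff_1=\{X_1+X_2\}$. Write
$T=q^{-s}$ and $A=(q-1)/(q^2-T)$. Each vertex of the segment $\cN$ contributes
$A$. The segment itself contributes $(q-2)A$ for $\bg=\emptyset$ and
$(q-1)TA/(q-T)$ for $\bg=\ff_1$. The total is $(q-1)/(q-T)$, the familiar value
of the integral of $|x_1+x_2|^s$ over $\fO^2$.
\end{ex}

\subsection{Earlier proofs in the literature}\label{ss:lit}

The partition in step (ii) is that of Denef and Hoornaert \cite{DH01}. The use
of the Nullstellensatz in (i), and the cones and polytopes in (iv), are taken
from \cite{Ros15}. The proofs differ in how they treat a single ball.

Rossmann clears denominators and rescales the ball by the change of variables
formula. He then selects a non-zero minor and completes the polynomials to a
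square system. Hensel's lemma for polynomial mappings moves the centre of the
ball to an exact zero of this system. The inverse function theorem turns the
system into a measure-preserving chart, and a second change of variables leaves
a monomial integral. Step (iii) replaces this whole sequence by the single
congruence \eqref{eq:shift}. Because it uses multiplication on the torus, it
applies directly to Laurent polynomials and to all $\omega$.

The proofs of the special cases in \cite{DH01,Bor12} also rest on Hensel's
lemma. Bocardo-Gaspar and Z\'u\~niga-Galindo \cite[Lemma~1]{BZ17} evaluate
integrals of products $\prod|h_i|^{s_i}$ over a ball. They too pass to a square
system, and they quote \cite[Lemma~7.4.3]{Igu00} for the fact that it defines a
measure-preserving bijection.

The uniform distribution in (iii) is implicit in these works, and linearising
modulo $\fP^{r+1}$ is a classical device. It is the inductive step in the usual
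proof of Hensel's lemma and in Weil's count of points on smooth varieties
modulo prime powers \cite[\S2.2]{Wei82}. A Fourier-analytic counterpart for one
polynomial is the vanishing of oscillatory integrals used by Denef and Sperber
\cite{DS01}; see also \cite[\S3]{Clu08}. Our observation is that this device,
read as a symmetry of the measure, gives the general theorem directly, with no
zero to lift and no map to invert.

\section{Non-degenerate sets II: the topological formula}\label{s:top}

\subsection{Topological zeta functions and Euler characteristics}

Let $\qq$, $\bm t=(\bm t_1,\dotsc,\bm t_m)$ and $\bm s=(\bm s_1,\dotsc,\bm s_m)$
be indeterminates. Consider quotients $W(\qq,\bm t)$ of a Laurent polynomial
over $\QQ$ by a product of factors $1-\qq^a\bm t^b$ with
$0\ne(a,b)\in\ZZ^{1+m}$. The binomial series expands $W(\qq,\qq^{-\bm s})$ in
powers of $\qq-1$. Let $\MM$ consist of those $W$ for which no negative power
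occurs, and write $\lfloor W\rfloor\in\QQ(\bm s)$ for the constant term.

We disregard finitely many primes of $k$ throughout. A family $(\Zeta_K)$ is of
\emph{Denef type} if
\[
\Zeta_K(s)=\sum_i\#U_i(\FF_q)\,W_i(q,q^{-s})
\]
for finitely many $W_i\in\MM$ and $k$-varieties $U_i$ with chosen models over
$\fo$. Its \emph{topological zeta function} is then
\[
\Zeta_{\mathrm{top}}(\bm s)=\sum_i\chi(U_i(\CC))\,\lfloor W_i\rfloor ,
\]
for any embedding $k\subset\CC$. We take this as the definition. It agrees with
the $\ell$-adic limit of Denef and Loeser and so does not depend on the
presentation; see \cite[(2.4)]{DL92} and \cite[Thm~5.12]{Ros15}.

Let $L$ be a lattice of rank $d$. Let $\MV$ be the mixed volume on
$L\otimes\RR$, normalised so that $\MV(\cP,\dotsc,\cP)$ is the volume of $\cP$
and $L$ has covolume $1$. For polytopes $\cP_1,\dotsc,\cP_r$ in $L\otimes\RR$,
put
\[
\kappa_L(\cP_1,\dotsc,\cP_r)=(-1)^{d+r}d!
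\sum_{\substack{c_1,\dotsc,c_r\in\NN\\c_1+\dotsb+c_r=d}}
\MV(\underbrace{\cP_1,\dotsc,\cP_1}_{c_1},\dotsc,
\underbrace{\cP_r,\dotsc,\cP_r}_{c_r}).
\]
For $r=0$, this means $1$ if $d=0$ and $0$ otherwise. The formula
$Dh=\sum c_\alpha X^\alpha\cdot\alpha$ makes sense for $h\in\CC[L]$ without a
choice of basis.

\begin{thm}[{Khovanskii \cite[\S3, Thm~2]{Kho78}}]\label{thm:kho}
Let $h_1,\dotsc,h_r\in\CC[L]$ be non-zero. Suppose that, for every linear form
$\eta$ on $L\otimes\RR$, the vectors $D(\init_\eta h_i)$ are linearly
independent at each common zero of the $\init_\eta h_i$ in
$\operatorname{Hom}(L,\CC^\times)$. Then the common zero set of the $h_i$ in this
torus has Euler characteristic $\kappa_L(\New(h_1),\dotsc,\New(h_r))$.
\end{thm}

\subsection{Passing to the topological zeta function}

For a visible face $\tau$, let $L_\tau$ be the lattice of integral points in
the linear subspace parallel to $\tau$. Since $\tau=\sum_f\New(f^\tau)$, each
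$h_f^\tau:=X^{-\Lambda(f,\tau)}f^\tau$ belongs to $\fo[L_\tau]$. For
$\bg\subset\ff$, define
\begin{align*}
\kappa_\bg^\tau&=\sum_{\bg\subset\bh\subset\ff}(-1)^{|\bh|-|\bg|}\,
\kappa_{L_\tau}\bigl((\New(h_f^\tau))_{f\in\bh}\bigr),\\
W_\bg^\tau&=\qq^{-n}(\qq-1)^{n-\dim\tau+|\bg|}\,\cZ_\bg^\tau(\qq^{-1},\bm t).
\end{align*}

\begin{thm}[{Rossmann \cite[Thm~6.7]{Ros15}}]
Let $\ff$ be globally non-degenerate. Then all $W_\bg^\tau$ lie in $\MM$, the
family $(\Zeta_K)$ is of Denef type, and
\[
\Zeta_{\mathrm{top}}(\bm s)=\sum_{\tau\text{ visible}}\ \sum_{\bg\subset\ff}
\kappa_\bg^\tau\,\lfloor W_\bg^\tau\rfloor .
\]
\end{thm}

\begin{proof}
(i) \emph{Poles at $\qq=1$.}
The cone $\cC_0^\tau(\bg)$ lies in $\mathrm N_\tau(\cN)\times\RR^\bg$, so its
dimension is at most $n-\dim\tau+|\bg|$. By \eqref{eq:fractions},
$\cZ_\bg^\tau(\qq^{-1},\bm t)$ is a sum of fractions whose denominators have at
most that many factors $1-\qq^{-a}\bm t^b$, with $a>0$. For
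$\bm t=\qq^{-\bm s}$, each such factor vanishes to order exactly one at
$\qq=1$. Hence $W_\bg^\tau\in\MM$.

\medskip\noindent
(ii) \emph{Point counts.}
Let $U_\bg^\tau$ be the locus in $\operatorname{Spec}\fo[L_\tau]$ on which
$h_f^\tau$ vanishes precisely for $f\in\bg$. As $L_\tau$ is a direct summand of
$\ZZ^n$, every homomorphism $L_\tau\to\FF_q^\times$ has $(q-1)^{n-\dim\tau}$
extensions to $\ZZ^n$. Thus
$\#\bar V_\bg^\tau(\FF_q)=(q-1)^{n-\dim\tau}\,\#U_\bg^\tau(\FF_q)$, and
Theorem~\ref{thm:main} becomes
\[
\Zeta_K(s)=\sum_{\tau,\,\bg}\#U_\bg^\tau(\FF_q)\,W_\bg^\tau(q,q^{-s}).
\]
It remains to show that $\chi(U_\bg^\tau(\CC))=\kappa_\bg^\tau$.

\medskip\noindent
(iii) \emph{Euler characteristics.}
Extend a given linear form on $L_\tau\otimes\RR$ to $\eta\in\RR^n$. For
$\omega\in\mathrm N_\tau(\cN)$ and small $\varepsilon>0$, we have
$\init_\eta(f^\tau)=\init_{\omega+\varepsilon\eta}(f)=f^\sigma$ for all
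$f\in\ff$, where $\sigma$ is the face of $\cN$ determined by
$\omega+\varepsilon\eta$. Every point of $\operatorname{Hom}(L_\tau,\CC^\times)$
extends to some $u\in\TT^n(\CC)$. If $\init_\eta h_f^\tau$ vanishes at that
point, then $f^\sigma(u)=0$ and
\[
D(\init_\eta h_f^\tau)(u)=u^{-\Lambda(f,\tau)}\,Df^\sigma(u).
\]
Global non-degeneracy passes from $\bar k$ to $\CC$ by the Nullstellensatz.
Hence Theorem~\ref{thm:kho} applies to $(h_f^\tau)_{f\in\bh}$ for every
$\bh\subset\ff$. Since $\chi$ is additive on complex varieties,
inclusion--exclusion over $\bh\supset\bg$ gives
$\chi(U_\bg^\tau(\CC))=\kappa_\bg^\tau$.
\end{proof}

\end{document}
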